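\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[a4paper,textwidth=6.15in,textheight=9.05in,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ker}{\operatorname{Ker}}
\title{Nondegeneracy of monotone Sadovskii vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that every Sadovskii vortex patch bounded by an even graph, decreasing
away from its axis, is nondegenerate up to horizontal translation and has Morse
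index one. Del Pino, Musso and Wei proved this with computer assistance for the
profiles in a narrow numerical band. Our proof needs no approximate profile and
no computation. We deform the boundary condition on the vertical axis from
Dirichlet to Neumann and show that the second eigenvalue never reaches the
critical level. At that level, Courant's theorem would fix the boundary signs of
an eigenfunction, and these signs would contradict Green's identity with a
combination of translation, dilation and rotation about a contact point. A short
existence proof is included. We do not reprove the numerical assertion that the
band contains a profile, on which nondegeneracy no longer depends.
\end{abstract}
\maketitle

\section{Introduction}
Consider the Euler equation for an ideal fluid in the plane,
\[
 \partial_t\omega+\nabla^\perp\phi\cdot\nabla\omega=0,\qquad
 -\Delta\phi=\omega,\qquad \nabla^\perp=(\partial_y,-\partial_x).
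\]
A Sadovskii vortex is a travelling wave made of two patches, of vorticity $1$
and $-1$, which are mirror images in the horizontal axis and share a segment of
it. After a translation and a dilation this segment is $[-1,1]$. If $W>0$ is the
speed, the wave is steady in its own frame when $\psi=\phi-Wy$ vanishes on the
boundary of the patches.

The flow was computed by Sadovskii~\cite{Sad}. Its existence was proved by Huang
and Tong~\cite{HT}, with a fixed-point method, and by Choi, Jeong and
Sim~\cite{CJS}, who maximized the energy at fixed impulse; see also
\cite{ACJSW}. The shape of the variational solutions is described in
\cite{QSW,HT2}.

Del Pino, Musso and Wei~\cite{DMW} established nondegeneracy, which has since
been used to construct colliding vortex rings~\cite{DJMW}. They enclose a
profile in an explicit band $\mathcal K$ around a numerical approximation. For
the profiles in that band they compare the even part of the linearized operator
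with a matrix, and estimate the contact regions separately. The enclosure, the
comparison and the contact estimates all rely on interval arithmetic. We know of
no other proof.

Here we derive the spectral conclusion from the symmetries of the equation and
from plane topology, without locating the profile. Combining nodal domains with
the solutions generated by symmetries is an old idea: see Payne~\cite{Payne},
Lin~\cite{Lin}, Cabr\'e and Chanillo~\cite{CC}, Damascelli, Grossi and
Pacella~\cite{DGP}, and Frank and Lenzmann~\cite{FL}. Our argument is closest to
that of Lin, who tested a second eigenfunction against a dilation with a
suitable centre.

Two obstacles arise in the present problem. First, vertical translations and
rotations do not preserve the half-plane, and they produce boundary terms of
mixed sign. We use the rotation about a contact point, whose boundary values
have only one sign on the positive horizontal axis. Second, the arguments of
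\cite{Lin,FL} start from a solution of Morse index one, and the index is exactly
what we have to determine. We obtain it by a continuity argument, along boundary
conditions adapted to the dilation field. Spectral flow along Robin conditions
is a familiar way of counting eigenvalues; see for instance \cite{BCM}.

\subsection{Outline of the proof}
The argument has three parts.

\paragraph{1. The problem in a quadrant.}
The Green potential of an element of the kernel solves $-\Delta v=v\mu$, where
$\mu$ is arclength on the free boundary divided by $|\nabla\psi|$. We study this
equation in the first quadrant. Odd and even perturbations correspond to the
Dirichlet and Neumann conditions on the vertical axis. The positive solution
$-\psi_x$ settles the Dirichlet problem.

\paragraph{2. Two monotone functions.}
Dilations and rotations give further solutions. Their Cauchy data on the
vertical axis involve two quotients, called $c$ and $r$ below. The result for
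the Dirichlet problem implies that both are monotone.

\paragraph{3. From Dirichlet to Neumann.}
We join the two boundary conditions by a path. If the second eigenvalue were
critical somewhere on the path, its eigenfunction would have two nodal domains,
and this would determine its boundary signs. By the monotonicity of $c$ and $r$,
some symmetry field would then make every term in Green's identity nonnegative,
and one of them positive.

\subsection{The class of profiles}
Write $X=(x,y)$ and $Y=(\xi,\eta)$ for points of $\Hp=\{y>0\}$, and put
$Y^*=(-\xi,\eta)$. The Green function of $\Hp$ is
\[
 G(X,Y)=\frac1{4\pi}\log\left(1+\frac{4y\eta}{|X-Y|^2}\right).
\]
Let $\mathcal M$ be the set of even functions $f\in C([-1,1])$ which are
positive in $(-1,1)$, nonincreasing on $[0,1]$, and zero at $\pm1$. For
$f\in\mathcal M$ set
\[
 \Omega=\{|x|<1,\ 0<y<f(x)\},\qquad \Gamma=\{(x,f(x)):|x|<1\},\qquad
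 \phi(X)=\int_\Omega G(X,Y)\dd Y.
\]
We call $f$ an \emph{exact profile} if $\psi=\phi-Wy$ vanishes on $\Gamma$ for
some $W>0$. Letting $X\to(1,0)$ along $\Gamma$ gives $W=\phi_y(1,0)$, which is
the speed used in \cite{HT,DMW}. The band $\mathcal K$ of \cite{DMW} consists of
the elements of $\mathcal M$ between two explicit graphs. We need nothing about
it beyond $\mathcal K\subset\mathcal M$.

\begin{proposition}[Existence]\label{prop:existence}
The class $\mathcal M$ contains an exact profile.
\end{proposition}

This is known \cite[Theorem 2.2]{HT}. We give a short proof to keep the paper
self-contained.

\subsection{The quadratic form and the main theorem}
Let $f\in\mathcal M$ be exact. We shall see that $\Gamma$ is a $C^1$ curve and
that $q=\partial_\nu\psi<0$ on it, where $\nu=(\nu_1,\nu_2)$ is the outer
normal. As in \cite{DMW}, the linearized operator and its form, acting on normal
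displacements $h$, are
\begin{align*}
 L_fh&=qh+\int_\Gamma G(\cdot,Y)h(Y)\dd s_Y,\\
 \cQ_f[h]&=\int_\Gamma|q|h^2\dd s
   -\iint_{\Gamma\times\Gamma}G(X,Y)h(X)h(Y)\dd s_X\dd s_Y .
\end{align*}
The form is bounded on $\mathcal H_f=L^2(\Gamma,|q|\dd s)$, and
$\Ker_{\rm form}L_f$ denotes the kernel of the associated bilinear form on this
space. Parity always refers to the variable $x$.

\begin{proposition}[Even gap]\label{prop:gap}
For each exact $f\in\mathcal M$ there is $\delta_f>0$ such that
$\cQ_f[h]\ge\delta_f\|h\|_{\mathcal H_f}^2$ on a closed subspace of codimension
one in the even part of $\mathcal H_f$.
\end{proposition}

\begin{theorem}\label{thm:main}
Exact profiles exist in $\mathcal M$. Each of them, and in particular each exact
profile in $\mathcal K$, satisfies
\[
 \Ker_{\rm form}L_f=\operatorname{span}\{\nu_1\}.
\]
For odd $h$ one has $\cQ_f[h]\ge0$, and $\cQ_f[h]=0$ only for multiples of
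$\nu_1$. The restriction of $\cQ_f$ to even displacements has Morse index one
and trivial kernel.
\end{theorem}

\subsection{How the two theorems compare}
Theorem~\ref{thm:main} contains all the assertions of \cite[Theorem 1]{DMW}
about the linearized operator, in the same space and for a larger class of
profiles. That class includes the profile of \cite{HT} and, by
\cite[Theorem 1.3]{QSW} or \cite[Theorem 1.5]{HT2}, the normalized energy
maximizers. No result of these papers or of \cite{DMW} enters our proof.

One clause of \cite[Theorem 1]{DMW} is not recovered. We prove that a profile
exists in $\mathcal M$, but not that one lies in $\mathcal K$. This numerical
enclosure is \cite[Proposition 1.1]{DMW}, and we have no proof of it by hand. It
is no longer needed to obtain a nondegenerate Sadovskii vortex. We also give no
numerical value for $\delta_f$.

\section{The profile equation}\label{sec:profile}
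Let $\cD$ be the completion of $C_c^\infty(\Hp)$ in the norm
$\|v\|=\|\nabla v\|_{L^2}$. It consists of the functions with finite Dirichlet
integral and zero trace. Hardy's inequality and the bound
$\sup_xv^2\le\int_\R|vv_x|\dd x$ give
\begin{equation}\label{eq:hardy}
 \|v/y\|_{L^2}\le2\|v\|,\qquad
 \int_0^\infty\sup_x v(x,y)^2\,\frac{\dd y}y\le2\|v\|^2 .
\end{equation}
Recall that if a positive measure defines a bounded functional on $\cD$, this
functional is represented by the Green potential of the measure.

\subsection{Existence}
We maximize the energy under an impulse constraint, as in \cite{CJS,ACJSW}, but
only among monotone sets. We also view $\phi/y$ as a Newtonian potential in
$\R^4$. This device is the planar form of Ni's transformation for vortex
rings~\cite{Ni}. It was used for the Lamb dipole in \cite{Burton} and for
Sadovskii vortices in \cite{HT2,QSW}.

\begin{proof}[Proof of Proposition~\ref{prop:existence}]
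Call $\Omega=\{X\in\Hp:|x|<a(y)\}$ admissible if $a\ge0$ is nonincreasing and
$I(\Omega):=\int_\Omega y\le1$. Then $a(y)\le y^{-2}$, so \eqref{eq:hardy} and
the Cauchy--Schwarz inequality give
\[
 \int_{\Omega\cap\{y<\delta\}}|v|\le2\delta^{1/2}\|v\|,\qquad
 \int_{\Omega\cap\{y>1/\delta\}}|v|\le2\delta\|v\| .
\]
The rest of $\Omega$ lies in a fixed compact subset of $\Hp$. By Helly's
selection theorem, applied to the functions $a$, the potentials
$\phi_\Omega=\int_\Omega G(\cdot,Y)\dd Y$ of admissible sets therefore form a
compact subset of $\cD$. Let $\Omega$ maximize $\|\phi_\Omega\|$, and write
$\phi=\phi_\Omega\ne0$ and $u=\phi/y$.

Integration over spheres in $\R^3$ shows that
\[
 u(x,y)=\frac1{4\pi^2}\bigl(|\cdot|^{-2}*\rho\bigr)(x,y,0,0),\qquad
 \rho(\xi,\zeta)=\frac{\one_\Omega(\xi,|\zeta|)}{|\zeta|},\quad
 (\xi,\zeta)\in\R\times\R^3 .
\]
The density $\rho$ is integrable and uniformly locally in $L^{5/2}$, while
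$|\cdot|^{-2}\in L^{5/3}_{\rm loc}(\R^4)$. Hence $u$ is positive and continuous
on $\overline\Hp$ and tends to zero at infinity. Moreover, $\rho$ is a
nonincreasing function of the absolute value of each coordinate. It follows that
$u$ is strictly decreasing in $|x|$ and in $y$. Indeed, compare the potential at
two points which differ in one nonnegative coordinate, by reflecting in their
bisecting hyperplane. On the side of the origin $\rho$ dominates its reflection.
Equality almost everywhere would give $\rho$ two parallel hyperplanes of
symmetry, which is impossible for a nonzero integrable function.

For $0<W<u(0,0)$, the set $\Omega_W=\{u>W\}\cap\Hp$ is thus a dilate of the
region under a graph in $\mathcal M$. The level sets of $u$ are null, so
$I(\Omega_W)$ varies continuously from $\infty$ to $0$. Choose $W$ with
$I(\Omega_W)=I(\Omega)$. Then $\Omega_W$ is admissible, and
\[
 \langle\phi_{\Omega_W}-\phi,\phi\rangle_{\cD}
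 =\int_\Hp(\one_{\Omega_W}-\one_\Omega)(u-W)\,y\dd X\ge0 .
\]
Since $\|\phi_{\Omega_W}\|\le\|\phi\|$, this forces $\phi_{\Omega_W}=\phi$.
Therefore $\phi_{\Omega_W}=Wy$ on $\partial\Omega_W$. The scaling
$\phi_{\lambda\Omega}(\lambda X)=\lambda^2\phi_\Omega(X)$ moves the contact
points to $(\pm1,0)$.
\end{proof}

\subsection{Signs and contact behaviour}
For the rest of the paper $f\in\mathcal M$ is an arbitrary exact profile. The
function $\phi$ is the logarithmic potential of a bounded, compactly supported
function which is odd in $y$. Hence $\psi\in W^{2,p}_{\rm loc}(\R^2)$ for all
$p<\infty$, and $D^k\phi=O(|X|^{-1-k})$ at infinity. Also, $\psi$ is smooth in
$\overline\Hp\setminus\overline\Gamma$. We set
\[
 \Pi=\{x>0,\ y>0\},\quad \Gamma_+=\Gamma\cap\Pi,\quad b=f(0),\quad
 P=-\psi_x,\quad A(y)=-\psi_{xx}(0,y)\ \ (y\ne b).
\]

\begin{lemma}\label{lem:signs}
The following properties hold.
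\begin{enumerate}[label=\rm(\alph*)]
\item $\psi>0$ in $\Omega$, $\psi<0$ in $\Hp\setminus\overline\Omega$, and
      $(1-x)\psi_y(x,0)>0$ for $x\ge0$, $x\ne1$.
\item $P>0$ in $\Pi$, and $A(y)>0$ for $y>0$, $y\ne b$.
\item $\psi_y(0,y)<-W$ for $y\ge b$. The arc $\Gamma$ is $C^1$, has finite
      length, and $q=-|\nabla\psi|<0$ on it.
\item $P(X)/y\to\infty$ as $X\to(1,0)$ in $\Pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from the maximum principle and Hopf's lemma, applied in
$\Omega$ and in $\Hp\setminus\overline\Omega$. Let $a(\eta)$ be the half-width
of $\Omega$ at height $\eta$, and put $Y_\eta=(a(\eta),\eta)$. Integrating
$\partial_xG=-\partial_\xi G$ over horizontal slices, as in
\cite[Lemma 3.2]{HT}, we find
\begin{equation}\label{eq:P}
 P(X)=\int_0^b\bigl\{G(X,Y_\eta)-G(X,Y_\eta^*)\bigr\}\dd\eta .
\end{equation}
The integrand is positive for $X\in\Pi$. Since $P$ is harmonic off $\Gamma$ and
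zero on $x=0$, Hopf's lemma gives $A=P_x(0,\cdot)>0$. This is (b).

For $y>b$ we have $\psi_{yy}(0,y)=A>0$, and $\psi_y\to-W$ at infinity. Hence
$\psi_y(0,y)<-W$ for $y\ge b$. Together with (b), this shows that
$\nabla\psi\ne0$ on $\Gamma$. Part (c) now follows from (a), the implicit
function theorem and the monotonicity of $f$.

For (d), Fatou's lemma in \eqref{eq:P} gives
\[
 \liminf_{X\to(1,0)}\frac{P(X)}y\ge M:=\frac1\pi\int_0^b
 \left\{\frac{\eta}{(1-a(\eta))^2+\eta^2}
       -\frac{\eta}{(1+a(\eta))^2+\eta^2}\right\}\dd\eta>0 .
\]
On $\Gamma$ we have $y\psi_y=y\phi_y-\phi$, and so, by scaling,
\[
 y|\psi_y|\le\int_\Hp|y\,\partial_yG(X,Y)-G(X,Y)|\dd Y=Cy^2 .
\]
The constant is finite because, for $X=(0,1)$, both terms of the integrand equal
$\eta/(\pi|Y|^2)+O(|Y|^{-3})$ at infinity. Thus $a'=\psi_y/P$ is bounded near
$\eta=0$. Since $a(0+)=1$, we get $1-a(\eta)=O(\eta)$, and therefore $M=\infty$.
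\end{proof}

\section{The linearized operator and its odd part}\label{sec:operator}
We now rewrite the form in terms of functions on the half-plane. This will give
access to nodal domains.

\subsection{The trace operator}
Let $\dd\mu=\dd s/|q|$ on $\Gamma$.

\begin{lemma}\label{lem:compact}
The trace $T:\cD\to L^2(\mu)$ is compact.
\end{lemma}
\begin{proof}
On $\Gamma\cap\{y\ge\delta\}$ this is the usual compactness of traces. On
$\Gamma_+$ we have $|\mathrm dy|=\nu_1\dd s$ and $P=|q|\nu_1$, so that
$\dd\mu=|\mathrm dy|/P$. By \eqref{eq:hardy},
\[
 \int_{\Gamma_+\cap\{y<\delta\}}v^2\dd\mu
 \le2\|v\|^2\sup_{\Gamma_+\cap\{y<\delta\}}\frac yP .
\]
The supremum tends to zero with $\delta$ by Lemma~\ref{lem:signs}(d), and the
left contact is symmetric. Hence $T$ is a norm limit of compact operators.
\end{proof}

The adjoint is $T^*g=\int_\Gamma G(\cdot,Y)g(Y)\dd\mu(Y)$. Thus $K=TT^*$ is the
integral operator with kernel $G$ on $L^2(\mu)$, and it is compact, self-adjoint
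and nonnegative. The map $h\mapsto g=|q|h$ is unitary from $\mathcal H_f$ onto
$L^2(\mu)$. Since $g\dd\mu=h\dd s$,
\begin{equation}\label{eq:form}
 \cQ_f[h]=\langle g-Kg,g\rangle_{L^2(\mu)} .
\end{equation}
Both $T$ and $T^*$ preserve parity. In each parity class, $K$ and $T^*T$ have
the same nonzero eigenvalues with the same multiplicities.

\subsection{The translation mode}
As in \cite{DMW}, the odd class is controlled by the positivity of the reflected
kernel.

\begin{lemma}\label{lem:odd}
On odd functions the largest eigenvalue of $K$ is $1$. It is simple, with
eigenfunction $|q|\nu_1$. Consequently, if $\nabla v\in L^2(\Pi)$ and $v=0$ on
$\partial\Pi$, then
\begin{equation}\label{eq:stable}
 \int_{\Gamma_+}v^2\dd\mu\le\int_\Pi|\nabla v|^2,
\end{equation}
with equality only for multiples of $P$.
\end{lemma}
\begin{proof}
The function $P|_\Gamma=|q|\nu_1$ belongs to $L^2(\mu)$, and \eqref{eq:P} says
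that $P=T^*(P|_\Gamma)$. So $P|_\Gamma$ is an eigenfunction of $K$ with
eigenvalue $1$. On odd functions, restricted to $\Gamma_+$, the operator $K$ has
the positive kernel $G(X,Y)-G(X,Y^*)$. Replacing $g$ by $|g|$ on $\Gamma_+$
strictly increases $\langle Kg,g\rangle$ unless $g$ has one sign there. Hence
every top eigenfunction has one sign on $\Gamma_+$, and none is orthogonal to
$P|_\Gamma$. The top eigenvalue is therefore $1$, and it is simple. Inequality
\eqref{eq:stable} is the same statement for $T^*T$.
\end{proof}

\section{Translation, dilation and rotation}\label{sec:fields}
This section collects the solutions produced by the symmetries of the plane and
studies them on the vertical axis.

\subsection{The Jacobi fields}
We call $U\in H^1_{\rm loc}(\Pi)$ a \emph{Jacobi field} if
\begin{equation}\label{eq:jacobi}
 \int_\Pi\nabla U\cdot\nabla\varphi=\int_{\Gamma_+}U\varphi\dd\mu
 \qquad\text{for all }\varphi\in C_c^\infty(\Pi).
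\end{equation}
No boundary condition is imposed. In $\Hp$ we have $-\Delta\psi=\one_\Omega$ and
$\nabla\one_\Omega=-\nu\dd s=\nabla\psi\dd\mu$, and $\psi=0$ on $\Gamma$.
Differentiation shows that $P$, $\psi_y$ and
\[
 Z=2\psi-x\psi_x-y\psi_y,\qquad R=(1-x)\psi_y+y\psi_x
\]
are Jacobi fields. The field $Z$ comes from dilation about the origin, and $R$
from rotation about the contact point $(1,0)$. All four fields are continuous on
$\overline\Pi$ and belong to $W^{1,4}$ on bounded sets. On $\Gamma$ they are
$O(|q|)$, so their traces lie in $L^2(\mu)$.

On the vertical axis define
\[
 c(y)=y+\frac{\psi_y(0,y)}{A(y)},\qquad r(y)=\frac{\psi_y(0,y)}{Z(0,y)} .
\]
Geometrically, $c(y)$ is the height of the centre of curvature of the streamline
through $(0,y)$. The boundary data of the fields are
\begin{equation}\label{eq:data}
\begin{aligned}
 &P=Z=0,\quad R=(1-x)\psi_y\ge0 &&\text{on }\{y=0,\ x>0\},\\
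 &P=Z_x=0,\quad P_x=A,\quad R=\psi_y,\quad R_x=-cA\quad
                                 &&\text{on }\{x=0,\ y\ne b\}.
\end{aligned}
\end{equation}

\subsection{Signs on the boundary}
Add to $\overline\Pi$ an arc at infinity, with one point for each direction. The
result is a closed topological disc. Given $v\in C(\Pi)$, call a boundary point
of this disc \emph{positive} if it is the endpoint of a path which otherwise
lies in $\{v>0\}$. Define \emph{negative} points in the same way. For example, a
point is positive if $v$ has a positive limit there, or if $v$ vanishes there
and has positive inner normal derivative.

\begin{lemma}\label{lem:planar}
If $\{v>0\}$ and $\{v<0\}$ are connected, then no four distinct boundary points,
taken in cyclic order, are alternately positive and negative.
\end{lemma}
\begin{proof}
Otherwise, join the two positive points through $\{v>0\}$ and the two negative
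points through $\{v<0\}$. These paths are disjoint. But two paths in a disc with
interlaced endpoints on the boundary must meet.
\end{proof}

\subsection{Monotonicity on the vertical axis}

\begin{lemma}\label{lem:c}
The function $c$ is nonincreasing on $(0,\infty)\setminus\{b\}$.
\end{lemma}
\begin{proof}
Suppose that $y_1<y_2$ and $c(y_1)<k<c(y_2)$. Rotation about $(0,k)$ gives the
Jacobi field $U=x\psi_y-(y-k)\psi_x=\psi_y-R-kP$. It satisfies
\[
 U(x,0)=x\psi_y(x,0),\qquad U(0,y)=0,\qquad U_x(0,y)=(c(y)-k)A(y).
\]
Since $\psi_x$ is odd in $x$, we have $\psi_x=O(x|X|^{-3})$ at infinity, and so
$U=-x(W+o(1))$ there. By Lemma~\ref{lem:signs}(a), one positive nodal domain of
$U$ in $\Pi$ borders the whole segment $(0,1)\times\{0\}$. One negative nodal
domain borders $(1,\infty)\times\{0\}$ and contains all distant points of $\Pi$.

Any further nodal domain $D$ would be bounded, with $U=0$ on $\partial D$. Then
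$w=U\one_D\in H^1_0(D)$ could be used as a test function in \eqref{eq:jacobi},
and would give equality in \eqref{eq:stable}. This is impossible, because $w$ is
not a multiple of $P$. Thus $\{U>0\}$ and $\{U<0\}$ are connected. However, the
points $(2,0)$, $(\frac12,0)$, $(0,y_1)$, $(0,y_2)$ have signs $-,+,-,+$,
contrary to Lemma~\ref{lem:planar}.
\end{proof}

\begin{lemma}\label{lem:r}
There is $y_*>b$ such that $Z(0,\cdot)$ is positive on $(0,y_*)$ and negative on
$(y_*,\infty)$. The function $r$ is decreasing on each of these intervals, and
\begin{equation}\label{eq:weight}
 0<\frac{A(y)}{Z(0,y)}\le\frac C{y_*-y}\qquad(0<y<y_*,\ y\ne b).
\end{equation}
\end{lemma}
\begin{proof}
All functions are evaluated on $x=0$. We first bound $A$. On $(0,b)$ we have
$\psi_{yy}=A-1$, so the inequality $c'\le0$ reads
\begin{equation}\label{eq:Aode}
 A(2A-1)\le\psi_yA' .
\end{equation}
Fix $b'\in(0,b)$ such that $\psi_y<0$ on $[b',b]$. On $[b',b)$ we then have
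$A'<0$ wherever $A>\frac12$. Also $A=O(y)$ at the origin, since $\psi(x,0)=0$.
If $A$ exceeded $\frac12$ in $(0,b)$, it would therefore have an interior
maximum larger than $\frac12$, contradicting \eqref{eq:Aode}. So $A\le\frac12$
and $\psi_{yy}<0$ on $(0,b)$. For $y>b$, Lemma~\ref{lem:c} gives
$c(y)\le c(b')<b'$, whence
$A=|\psi_y|/(y-c)\le|\psi_y|/(b-b')$. Thus $A$ is bounded.

On $(0,b]$, strict concavity gives $\psi>y\psi_y$, so $Z=2\psi-y\psi_y>0$. The
derivative $Z'=\psi_y-y\psi_{yy}$ is positive at $0$ and less than $-W$ for
$y>b$. Hence $Z$ has exactly one positive zero $y_*$, with $y_*>b$, and its
zeros at $0$ and $y_*$ are simple. This proves \eqref{eq:weight}. Finally, $r$
is continuous at $b$, and for $y\ne b,y_*$,
\[
 Z^2r'=2\psi\psi_{yy}-\psi_y^2<0,
\]
because $\psi$ and $\psi_{yy}$ have opposite signs on both sides of $b$.
\end{proof}

\section{Deformation of the boundary condition}\label{sec:deformation}
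We pass from the Dirichlet to the Neumann condition on the vertical axis in two
stages. First we release the segment below $y_*$, through Robin conditions with
weight proportional to $A/Z$. Then we move the upper end of the Neumann segment
to infinity. With these choices, a combination of $Z$ and $P$ always satisfies
the condition on the released segment and has one sign above it.

\subsection{The eigenvalue problems}
For $0<t\le\infty$ put
\[
 \ell=\max\{t,y_*\},\qquad \sigma=\max\{y_*/t-1,\,0\}.
\]
Thus $\sigma>0$ only when $\ell=y_*$. Terms with a factor $\sigma$ are omitted
when $\sigma=0$. Let $V_t$ be the space of functions with $\nabla v\in L^2(\Pi)$
whose traces vanish on the horizontal axis and on $\{0\}\times(\ell,\infty)$.
Define
\[
 E_t(v)=\int_\Pi|\nabla v|^2+\sigma\int_0^{y_*}\frac AZ\,v(0,y)^2\dd y,\qquad
 B(v)=\int_{\Gamma_+}v^2\dd\mu .
\]
For $t=0$, let $V_0$ be the space with zero trace on all of $\partial\Pi$, and
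let $E_0$ be the Dirichlet integral.

If $v\in V_{y_*}$, integration along half-circles centred at $(0,y_*)$, at whose
upper ends $v$ vanishes, gives
\[
 \int_0^{y_*}\frac{v(0,y)^2}{y_*-y}\dd y\le\pi\int_\Pi|\nabla v|^2 .
\]
By \eqref{eq:weight}, each $E_t$ is therefore equivalent to the Dirichlet
integral on $V_t$. The form $B$ is compact by Lemma~\ref{lem:compact}. Let
\[
 \lambda_2(t)=\max_{\substack{F\subset V_t\\ \dim F=2}}\
              \min_{v\in F\setminus\{0\}}\frac{B(v)}{E_t(v)}>0
\]
be its second largest eigenvalue relative to $E_t$, counted with multiplicity.
The spaces $V_0$ and $V_\infty$ are the restrictions to $\Pi$ of the odd and
even parts of $\cD$. Hence $\lambda_2(0)<1$ by Lemma~\ref{lem:odd}, and
$\lambda_2(\infty)$ is the second even eigenvalue of $K$.

\begin{lemma}\label{lem:continuity}
The function $\lambda_2$ is continuous on $[0,\infty]$.
\end{lemma}
\begin{proof}
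As $t$ grows, $V_t$ increases and $E_t$ decreases, so $\lambda_2$ is
nondecreasing.

Let $t_n\downarrow t$, and take the first two eigenfunctions at $t_n$,
orthonormal for $B$. They are bounded in $V_\infty$. Along a subsequence they
converge weakly, their limits are $B$-orthonormal, and their traces on the
vertical axis converge almost everywhere. The limits lie in $V_t$; for $t=0$
this follows from $\sigma_n\to\infty$ and $A/Z>0$. Lower semicontinuity gives
$E_t\le B/\lim\lambda_2(t_n)$ on their span. Hence
$\lambda_2(t)\ge\lim\lambda_2(t_n)$.

Now let $t_n\uparrow t$, and let $F\subset V_t$ be an optimal plane. If
$t\le y_*$, use $F$ itself as a trial space at $t_n$. If $y_*<t<\infty$, use its
image under $v\mapsto v(t\,\cdot/t_n)$. If $t=\infty$, approximate a basis of
$F$ by functions of bounded support. In each case we obtain
$\lim\lambda_2(t_n)\ge\lambda_2(t)$.
\end{proof}

\subsection{The second eigenvalue is never critical}

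\begin{proposition}\label{prop:nocrossing}
For $0<t\le\infty$ one has $\lambda_2(t)\ne1$.
\end{proposition}
\begin{proof}
Suppose that $\lambda_2(t)=1$, and let $v$ be a corresponding eigenfunction. It
is a Jacobi field, with boundary conditions
\begin{equation}\label{eq:bc}
 v(x,0)=0,\qquad v_x(0,y)=\sigma\frac AZ\,v(0,y)\quad(y<\ell),\qquad
 v(0,y)=0\quad(y>\ell).
\end{equation}
Locally in $\Pi$, it is the sum of a harmonic function and the logarithmic
potential of an $L^2$ density on a $C^1$ arc, so it is continuous. It is
harmonic off $\Gamma$, and smooth up to $\partial\Pi$ except at the points of
\[
 \Sigma=\{(0,0),\ (1,0),\ (0,b),\ (0,\ell)\}.
\]
The last point is omitted if $\ell=\infty$.

We shall use the following form of unique continuation: such an eigenfunction
cannot vanish on an open set, or have zero Cauchy data on a boundary segment.
Otherwise it would vanish on one of the two components of $\Pi\setminus\Gamma$,
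hence on $\Gamma_+$, and we would have $E_t(v)=B(v)=0$.

\smallskip
\emph{Step 1: $v$ has at most two nodal domains.}
This is Courant's argument. Suppose that $D_1,D_2,D_3$ are distinct nodal
domains. The functions $w_i=v\one_{D_i}$ lie in $V_t$ and are mutually
orthogonal for both $E_t$ and $B$. Testing the equation with $w_i$ gives
$E_t(w_i)=B(w_i)$. Some nonzero combination $w$ of $w_1$ and $w_2$ is
$E_t$-orthogonal to a given first eigenfunction. Since
$B(w)/E_t(w)=1=\lambda_2(t)$, it is an eigenfunction with eigenvalue $1$. It
vanishes on $D_3$, contrary to unique continuation.

\smallskip
\emph{Step 2: Green's identity.}
For $U\in\operatorname{span}\{P,Z,R\}$ let $J=U\nabla v-v\nabla U$. On
$\partial\Pi\setminus\Sigma$ put $\beta_U=J\cdot n$, where $n$ is the inner
normal. From \eqref{eq:data} and \eqref{eq:bc} we obtain the following values of
$\beta_U$:
\begin{equation}\label{eq:table}
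\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccc}
 U&\quad y=0\quad&\quad x=0,\ y<\ell\quad&\quad x=0,\ y>\ell\quad\\ \hline
 P&0&-Av&0\\
 Z+\sigma P&0&0&Zv_x\\
 R&(1-x)\psi_yv_y&(c+\sigma r)Av&rZv_x
\end{array}
\end{equation}
We claim that
\begin{equation}\label{eq:green}
 \beta_U\ge0\ \text{ on }\partial\Pi\setminus\Sigma
 \qquad\Longrightarrow\qquad\beta_U\equiv0 .
\end{equation}

Test the equation for $v$ with $\varphi U$, and the equation for $U$ with
$\varphi v$. Subtraction gives $\operatorname{div}J=0$ in $\Pi$. Moreover,
$J\in L^2$ on bounded sets, since there $U$ is bounded and $v,\nabla U\in L^4$.
Let $0\le\chi_\varepsilon\le1$ be a smooth cutoff which vanishes within distance
$\varepsilon$ of $\Sigma$, equals one beyond distance $2\varepsilon$, and
satisfies $\|\nabla\chi_\varepsilon\|_{L^2}\le C$. Then
$\int_\Pi J\cdot\nabla\chi_\varepsilon\to0$. For large $N$, the divergence
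theorem gives
\begin{equation}\label{eq:flux}
 \lim_{\varepsilon\to0}\int_{\partial\Pi\cap\{|X|<N\}}
       \chi_\varepsilon\beta_U\dd s
 =\int_{\Pi\cap\{|X|=N\}}J\cdot\frac X{|X|}\dd s .
\end{equation}

After reflection in both axes, $v$ is harmonic near infinity, odd in $y$, and of
finite energy. Hence, with $\theta$ the polar angle,
\begin{equation}\label{eq:expansion}
 v=\sum_{j\ge1}\alpha_j|X|^{-j}\sin j\theta\qquad\text{for large }|X|.
\end{equation}
Only even $j$ occur if $\ell<\infty$, and only odd $j$ if $\ell=\infty$. In the
latter case take $U=Z=-Wy+O(|X|^{-1})$. The left side of \eqref{eq:flux} is zero
by \eqref{eq:table}, and the right side tends to $\pi W\alpha_1/2$. Thus
$\alpha_1=0$ in both cases. Every $U$ satisfies $U=O(|X|)$ and $\nabla U=O(1)$,
so $J=O(|X|^{-2})$ and the right side of \eqref{eq:flux} tends to zero as
$N\to\infty$. Fatou's lemma now proves \eqref{eq:green}.

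\smallskip
\emph{Step 3: the boundary signs of $v$.}
Apply \eqref{eq:green} to $\pm P$. If $v(0,\cdot)$ did not change sign on
$(0,\ell)$, it would vanish there together with $v_x$, which is excluded. So $v$
takes both signs on this segment. By Step 1, the sets $\{v>0\}$ and $\{v<0\}$
are connected, and Lemma~\ref{lem:planar} applies.

Let $\Lambda$ be the ray $\{0\}\times(\ell,\infty)$ if $\ell<\infty$, and the
arc at infinity if $\ell=\infty$. Then $\Lambda$ also contains two distinct
points of opposite signs. For $\ell<\infty$, apply \eqref{eq:green} to
$\pm(Z+\sigma P)$. Since $Z<0$ on $\Lambda$, unique continuation shows that
$v_x$ changes sign there. For $\ell=\infty$, the leading term of
\eqref{eq:expansion} has $j\ge3$, and $\sin j\theta$ changes sign in
$(0,\pi/2)$.

Order the boundary by going up the vertical axis, along the arc at infinity, and
back along the horizontal axis. Replacing $v$ by $-v$ if necessary, we find on
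$\{0\}\times(0,\ell)$ a positive point followed by a negative one. We now use
Lemma~\ref{lem:planar} three times.
\begin{itemize}
\item The pattern $+,-$ cannot occur again on $\Lambda$. So $\Lambda$ contains
      the pattern $-,+$.
\item The pattern $-,+$ then cannot occur on $\{0\}\times(0,\ell)$.
\item We have met $+,-,+$ before reaching the horizontal axis, so that axis has
      no negative point.
\end{itemize}
Consequently there are $y_0\in(0,\ell)$ and, if $\ell<\infty$, also
$y_1\in(\ell,\infty)$, such that away from $\Sigma$
\begin{equation}\label{eq:pattern}
\begin{aligned}
 v_y(x,0)&\ge0&&\text{for }x>0,\\
 (y_0-y)\,v(0,y)&\ge0&&\text{for }y<\ell,\\
 (y_1-y)\,Zv_x(0,y)&\ge0&&\text{for }y>\ell.
\end{aligned}
\end{equation}
In the last line we used $Z<0$.

\smallskip
\emph{Step 4: the contradiction.}
By Lemmas~\ref{lem:c} and~\ref{lem:r}, the function $c+\sigma r$ is
nonincreasing on $(0,\ell)\setminus\{b\}$, and $r$ is decreasing on
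$(\ell,\infty)$. Choose $k_0$ between the one-sided limits of $c+\sigma r$ at
$y_0$. Put $k_1=r(y_1)$ if $\ell<\infty$, and $k_1=0$ otherwise. For
\[
 U=R+k_0P-k_1(Z+\sigma P),
\]
the values of $\beta_U$ on the three parts of the boundary are
\[
 (1-x)\psi_yv_y,\qquad (c+\sigma r-k_0)Av,\qquad (r-k_1)Zv_x .
\]
Each is nonnegative by \eqref{eq:pattern} and Lemma~\ref{lem:signs}. By
\eqref{eq:green}, each vanishes. Thus $v=v_y=0$ on the horizontal axis, which
contradicts unique continuation.
\end{proof}

\section{Nondegeneracy}\label{sec:conclusion}
It remains to return to the form $\cQ_f$.

\begin{proof}[Proof of Proposition~\ref{prop:gap}]
The function $\lambda_2$ is continuous, is less than $1$ at $t=0$, and never
equals $1$. Hence $\lambda_2(\infty)<1$. By \eqref{eq:form}, the required
inequality holds with $\delta_f=1-\lambda_2(\infty)$ for all even $h$ such that
$|q|h$ is orthogonal to a fixed top even eigenfunction of $K$.
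\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Existence is Proposition~\ref{prop:existence}. Let $f\in\mathcal M$ be any exact
profile. By Lemma~\ref{lem:odd} and \eqref{eq:form}, the form is nonnegative on
odd displacements and vanishes there exactly on
$\operatorname{span}\{\nu_1\}$, which is thus the odd kernel. The even
displacement $|\nu_1|$ satisfies
\[
 \cQ_f[|\nu_1|]=\cQ_f[\nu_1]
 -4\iint_{\Gamma_+\times\Gamma_+}G(X,Y^*)\nu_1(X)\nu_1(Y)\dd s_X\dd s_Y<0 .
\]
So the first even eigenvalue of $K$ is larger than $1$, while the second is
smaller than $1$ by Proposition~\ref{prop:gap}. The even form therefore has
index one and trivial kernel. Since $K$ preserves parity,
$\Ker_{\rm form}L_f=\operatorname{span}\{\nu_1\}$.
\end{proof}

\end{document}
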